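\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\br}{\bar\rho}
\newcommand{\bH}{\bar H}
\newcommand{\qm}{q_{\rm max}}

\begin{document}

\title{\large\bf Radiation Domination in the Starobinsky Model:\\
An Analytic Treatment with Error Bounds and a Threshold Decay Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starobinsky inflation joins the hot big bang only if the scalaron gives up almost all of its energy to radiation. Saha and Nandy recently studied this process numerically, with a transfer rate capped at a value $\qm$. For one initial state and six decay rates $\Gamma$, they reported that the radiation density $\rho$ far exceeds the scalaron density $u$ when $\rho$ peaks.

We treat the problem analytically, for every $\Gamma$ up to the scalaron mass $\mu$. The original equations cannot be continued through a turning point of the field, so we write the same transfer law as a friction. For any monotone friction law, we prove that the exact oscillating system follows a single averaged equation, with an error in $\ln\rho$ of at most $24H/\mu$, where $H$ is the Hubble rate at the matching time. The bound holds at all later times and is uniform in $\Gamma$. It gives a necessary and sufficient condition for radiation domination, from arbitrary initial data, in terms of the low-density limit of the transfer rate.

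For the capped law we determine the peak temperature to within $2\%$ at every decay rate. For fast decay the peak density approaches $C(\qm M_P)^{2/3}$ with $0.448<C<0.450$. Radiation always dominates in the end, but it dominates {\em at the peak} only if $\Gamma$ exceeds a threshold near $1.1\times10^{-5}\mu$. At $\Gamma=10^{-5}\mu$ the ratio $\rho/u$ at the peak is below $1.1$, against a reported value of $10^5$, however the turning points are treated. For the gravitational decay rate of the scalaron it is of order $10^{-7}$.
\end{abstract}

\pagebreak
\tableofcontents

\section{Introduction}

\subsection{Background}

In the Starobinsky model \cite{Starobinsky}, inflation is driven by a term quadratic in the curvature, which is equivalent to a scalar field of mass $\mu$, the scalaron \cite{Whitt}. After inflation the scalaron oscillates and decays. Kofman and Yi \cite{KofmanYi} stressed that the conversion of inflaton energy into radiation has to be nearly complete. With $u$ and $\rho$ the energy densities of the scalaron and of radiation, the requirement is
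\begin{equation}\label{KY}
\rho\gg u .
\end{equation}

Albrecht et al.\ \cite{Albrecht} described the decay by a friction term in the field equation. In practice one averages over the oscillations and replaces the field by decaying dust \cite{Turner,ScherrerTurner}. At this level it is known that the decay stays incomplete if its rate falls faster than the Hubble rate $H$ \cite{KLS}. Co, Gonzalez and Harigaya \cite{Co} solved the averaged equations for power-law rates while radiation is subdominant, and showed that the temperature can rise during reheating. For the gravitational decay of the scalaron \cite{Vilenkin}, the averaged description gives a reheating temperature near $3\times10^9$ GeV \cite{GorbunovPanin,Ellis}. Following the oscillations numerically over this whole period is difficult \cite{Dorsch}.

Rigorous work has concentrated on late-time asymptotics. Oscillating fields with or without a fluid were treated in Refs.~\cite{Rendall,Giambo,AlhoHellUggla}, and plateau potentials without decay in Ref.~\cite{AlhoUggla}. Alho, Bessa and Mena \cite{ABM} classified the attractors for a potential $\phi^{2n}$ with friction $\phi^{2p}$, and found a bifurcation at $p=n/2$. Averaging theorems with $H$ as the small parameter were given by Fajman, Hei{\ss}el and Jang \cite{Fajman}, and recently for interacting systems by Leon and collaborators \cite{LeonMichea,LeonKozak}. We know of no error bound with an explicit constant that is uniform in the decay rate $\Gamma$ and covers the passage from $\Gamma\ll H$ to $\Gamma\gg H$. It is in this passage that reheating takes place.

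\subsection{Motivation}

The work closest to ours is that of Saha and Nandy \cite{SN}. Building on an argument of Mathew and Nandy \cite{MathewNandy} from the uncertainty principle, they capped the rate at which the scalaron feeds the radiation. They integrated the resulting equations from one slow-roll initial state for $\Gamma/\mu=1,10^{-1},\dots,10^{-5}$. In each case they found a peak in $\rho$, and they concluded that the criterion \eqref{KY} holds at that peak.

These integrations leave open the dependence on the initial state, on $\Gamma$ and on the form of the transfer law. The dependence on $\Gamma$ matters, because the gravitational decay rate of the scalaron is about $10^{-12}\mu$, seven orders of magnitude below the range explored.

We address these questions without numerical integration. Let $q(u)$ be the mean rate of energy transfer per unit volume, implemented as a friction for the reason given in Section~\ref{sec:decay}. Our results are the following.

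\begin{enumerate}
\item[(i)] Once $H\le\mu/100$, the exact solution follows the averaged one forever, with an error in $\ln\rho$ of at most $24H/\mu$ at equal $u$ (Theorem~\ref{th:track}). This holds for every monotone friction coefficient not exceeding $\mu$, and so includes ordinary perturbative reheating.

\item[(ii)] If $q(u)/u^{3/2}$ has a limit as $u\to0$, then $\rho/u$ has an explicit limit, the same for all initial data. It is infinite if and only if $q(u)/u^{3/2}\to\infty$ (Theorem~\ref{th:KY}).

\item[(iii)] For the capped law, every radiation-free start at the inflationary scale follows one curve $\br(u)$, which we enclose between algebraic bounds (Theorems~\ref{th:curve} and \ref{th:peak}). For fast decay the peak temperature scales as $\Gamma^{1/6}$. Up to explicit error terms, no friction obeying the cap gives a higher temperature (Theorem~\ref{th:ceiling}).

\item[(iv)] Radiation dominates at its peak only above a threshold $\Gamma\simeq0.8\,\mu^2/M_P$ (Theorem~\ref{th:threshold}).
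\end{enumerate}

Thus eventual radiation domination holds far more generally than was shown in Ref.~\cite{SN}, while the statement made there about the peak needs to be corrected.

\subsection{Layout}

Sections~\ref{sec:model} and \ref{sec:fried} fix the model and the background equations. Section~\ref{sec:decay} introduces the transfer law, and Section~\ref{sec:initial} shows that every initial state leaves the plateau. In Section~\ref{sec:dyn} we reduce the dynamics to one equation and bound the error. Section~\ref{sec:results} treats the capped law. Section~\ref{sec:KY} examines the Kofman--Yi criterion and compares our findings with Ref.~\cite{SN}. Section~\ref{sec:disc} concludes. Each theorem is stated at the end of the derivation that proves it.

\section{The Starobinsky Model}\label{sec:model}

We work in the Einstein frame and set the reduced Planck mass $M_P=2.4\times10^{18}$ GeV to unity. The Lagrangian $\frac12(R+R^2/6\mu^2)$ is then equivalent to Einstein gravity with a canonical field $\phi$ in the potential \cite{Whitt}
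\begin{equation}
V(\phi)=\tfrac34\mu^2\left(1-e^{-\sqrt{2/3}\,\phi}\right)^2 .
\end{equation}
A homogeneous field has energy density $u=\frac12\dot\phi^2+V$ and pressure $P=\frac12\dot\phi^2-V$. We describe its instantaneous equation of state by
\begin{equation}
k=\frac{\dot\phi^2}{u}=1+\frac Pu ,\qquad 0\le k\le2 .
\end{equation}
Dust corresponds to $k=1$. Whenever we quote physical values we take $\mu=1.3\times10^{-5}$, as in Ref.~\cite{SN}. Temperatures are defined by $\rho=\pi^2g_*T^4/30$ with $g_*=106.75$.

\section{The Friedmann Equation}\label{sec:fried}

The Universe is flat and expanding, with scale factor $a$ and $H=\dot a/a$. Both components gravitate, so that
\begin{equation}\label{fried}
3H^2=u+\rho,\qquad -\dot H=\tfrac12ku+\tfrac23\rho .
\end{equation}
Since $0\le k\le2$, these equations imply
\begin{equation}\label{Hdot}
kH^2\le-\dot H\le3H^2 .
\end{equation}
In particular $H$ never increases. We also write $h=\sqrt{u/3}$, so that $h\le H$.

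\section{Scalaron Decay and Radiation Production}\label{sec:decay}

\subsection{The Capped Transfer Law}

The rate equations of Ref.~\cite{SN} are
\begin{equation}\label{SN}
\dot u+3Hku=-q(u),\qquad \dot\rho+4H\rho=q(u),
\end{equation}
with the {\em capped law}
\begin{equation}\label{cap}
q(u)=\Gamma\min(u,w),\qquad w=\frac{\mu^4}{6\sqrt3},\qquad \qm=\Gamma w .
\end{equation}
We adopt \eqref{cap} as a model assumption, with $0<\Gamma\le\mu$.

Taken as instantaneous equations for a continuously differentiable field, Eqs.~\eqref{SN} admit no oscillating solution. Indeed, $\dot\phi^2=2(u-V)$ is then continuously differentiable, and its derivative at a zero of $\dot\phi$ is $-2q<0$. Since $\dot\phi^2$ cannot become negative, the solution ends at its first turning point.

Every solution that crosses $\phi=0$ meets such a point. Otherwise $\phi$ would be monotone for all time, and $V$ would eventually stay above a positive constant, whereas $\dot u\le-q(u)$ forces $u\to0$.

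\subsection{Dynamical Equations}

The transfer must therefore vanish when the field is at rest, and $q(u)$ has to be read as a mean over one oscillation. The friction form of Ref.~\cite{Albrecht} achieves this:
\begin{equation}\label{exact}
\ddot\phi+(3H+\Upsilon)\dot\phi+V'(\phi)=0,\qquad
\dot\rho+4H\rho=\Upsilon\dot\phi^2,\qquad
\Upsilon(u)=\frac{q(u)}{u}.
\end{equation}
In terms of the densities,
\begin{equation}\label{rates}
\dot u=-k(3Hu+q),\qquad \dot\rho=-4H\rho+kq .
\end{equation}
The total energy obeys the continuity equation, and at the mean value $k=1$ Eqs.~\eqref{rates} and \eqref{SN} coincide. We call \eqref{exact}, together with \eqref{fried}, the {\em exact system}.

A transfer law is called {\em admissible} if $\Upsilon(u)$ is monotone and locally Lipschitz for $u>0$, and $0<\Upsilon\le\mu$. The capped law is admissible, and so is a constant $\Upsilon=\Gamma\le\mu$.

\section{Initial Conditions}\label{sec:initial}

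Take an admissible law and any data at $t=0$ with $u>0$ and $\rho\ge0$. We first show that the field leaves the plateau, by a standard energy argument (compare \cite{Rendall,Giambo}).

The density $\rho$ stays nonnegative, and $u$ and $u+\rho$ are nonincreasing. Hence $\dot\phi$ is bounded and $\phi$ is bounded below. Also $\dot u\ge-2(3H+\mu)u$, so $u$ stays positive and the solution exists for all $t\ge0$. Since $\dot\phi$ cannot vanish on an interval, $\rho>0$ for $t>0$.

Suppose that $u\to u_\infty>0$, so that $3H\ge\gamma\equiv\sqrt{3u_\infty}$. Then $\int\dot\phi^2dt$ converges and $\ddot\phi$ is bounded, which gives $\dot\phi\to0$ and $V(\phi)\to u_\infty$. As $V$ is strictly monotone on each side of its minimum, $\phi$ tends to a nonzero limit, possibly $+\infty$. A finite limit would give $\ddot\phi\to-V'\neq0$, which is impossible. If $\phi\to+\infty$, then eventually $V'>0$, and $\ddot\phi\le-\gamma\dot\phi$ whenever $\dot\phi\ge0$. The positive part of $\dot\phi$ then decays exponentially, so $\phi$ is bounded above, again a contradiction.

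Hence $u\to0$. Then $\rho-3H^2\to0$, and $\dot H\le-\frac23\rho$ excludes a positive limit of $H$. For all initial data we thus have
\begin{equation}\label{exit}
u\to0,\qquad\rho\to0,\qquad H\to0\qquad(t\to\infty).
\end{equation}

The height of the radiation peak can be universal only if the initial radiation is restricted. For statements about the peak we use {\em cold data}, defined by
\begin{equation}\label{cold}
\rho(0)=0,\qquad H(0)\ge0.4\,\mu .
\end{equation}
No slow-roll condition is imposed. The initial state of Ref.~\cite{SN} has $H(0)=0.49\,\mu$ and is of this kind.

For the capped law, $\frac{d}{dt}(H\rho)\le H(2\qm-4H\rho)$. A radiation-free start therefore gives
\begin{equation}\label{apriori}
H\rho\le\tfrac12\qm\qquad\text{for all }t\ge0 .
\end{equation}
Since $\qm\le1.63\times10^{-11}\mu^3$, both $\rho/u$ and $\Upsilon/3H$ stay below $10^{-9}$ while $h\ge\mu/5$. This range contains the whole inflationary stage of Ref.~\cite{SN}, on which the decay thus has a negligible effect.

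\section{Coupled Nonlinear Dynamics}\label{sec:dyn}

In this Section the law is any admissible one and the initial data are arbitrary.

\subsection{The Phase of the Oscillation}

We use amplitude and phase variables of the kind employed in Refs.~\cite{AlhoHellUggla,AlhoUggla}. Let $y=\sqrt{3/2}\,\mu(1-e^{-\sqrt{2/3}\,\phi})$, so that $V=y^2/2$, and define $\theta$ by
\[
y=\sqrt{2u}\,\sin\theta,\qquad\dot\phi=\sqrt{2u}\,\cos\theta .
\]
Then $k-1=\cos2\theta$ and $dy/d\phi=\mu-2h\sin\theta$. From $2u\dot\theta=\dot\phi\dot y-y\ddot\phi$ we obtain, without approximation,
\begin{equation}\label{theta}
\dot\theta=\mu-2h\sin\theta+\tfrac12(3H+\Upsilon)\sin2\theta .
\end{equation}

We wish to write $k-1$ as a total derivative plus a small remainder. The friction cannot be put into the remainder, because $\Upsilon/H$ may grow without bound. We therefore absorb it into the function
\begin{equation}
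S=\int_0^{\frac12\sin2\theta}\frac{d\xi}{\mu+\Upsilon\xi},\qquad
\frac{\partial S}{\partial\theta}=\frac{\cos2\theta}{\mu+\frac12\Upsilon\sin2\theta}.
\end{equation}
As $\Upsilon\le\mu$, we have
\[
|S|\le\frac1\mu\int_0^{1/2}\frac{d\xi}{1-\xi}=\frac{\ln2}{\mu},\qquad
\left|\frac{\partial S}{\partial\Upsilon}\right|\le\frac1{\mu^2}\int_0^{1/2}\frac{\xi\,d\xi}{(1-\xi)^2}=\frac{1-\ln2}{\mu^2}.
\]
In $\dot\theta\,\partial S/\partial\theta$, the terms $\mu+\frac12\Upsilon\sin2\theta$ of \eqref{theta} give exactly $\cos2\theta$. With $b=|\sin2\theta|$, the other terms contribute at most
\[
\frac H\mu\,\frac{\sqrt{1-b^2}\,(2+\frac32b)}{1-b/2}\le\frac H\mu\left(\frac4{\sqrt3}+\frac32\right)<\frac{4H}\mu .
\]
Consequently
\begin{equation}\label{key}
k-1=\dot S+\mathcal E,\qquad|S|\le\frac{\ln2}\mu,\qquad
|\mathcal E|\le\frac{4H}\mu+\frac{1-\ln2}{\mu^2}\,|\dot\Upsilon| .
\end{equation}
Both $u(t)$ and $\Upsilon(u)$ are monotone, so $\int_0^\infty|\dot\Upsilon|\,dt\le\mu$.

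Let $W$ be a positive, nonincreasing, continuously differentiable function on $[t_1,t_2]$. Integrating \eqref{key} by parts gives
\begin{equation}\label{weight}
\left|\int_{t_1}^{t_2}W(k-1)\,dt\right|\le\frac{1+\ln2}\mu\,W(t_1)+\frac4\mu\int_{t_1}^{t_2}WH\,dt .
\end{equation}
Suppose that $H_1\equiv H(t_1)\le\mu/100$, and put $J=\int_{t_1}^{t_2}H^2dt$. By \eqref{Hdot}, $\int_{t_1}^{t_2}kH^2dt\le H_1$. Equation \eqref{weight} with $W=H^2$ then gives $J\le1.017H_1+0.04J$, so $J\le1.06H_1$. Taking next $W=4H$, we find
\begin{equation}\label{osc}
\left|\int_{t_1}^{t_2}4H(k-1)\,dt\right|\le\big[4(1+\ln2)+16\times1.06\big]\frac{H_1}\mu<\frac{24H_1}\mu
\end{equation}
for every $t_2\ge t_1$.

\subsection{The Reduced Equation}

Setting $k=1$ in \eqref{rates} and eliminating time gives the {\em reduced equation} for a function $\br(u)$,
\begin{equation}\label{red}
\br\,'=\frac{4\bH\br-q}{3\bH u+q}=\frac{3u+4\br}{3u+q/\bH}-1,\qquad\bH=\sqrt{\frac{u+\br}3}.
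\end{equation}
We follow its solutions towards decreasing $u$. The right side is negative at $\br=0$ and always exceeds $-1$. Hence a positive solution stays positive, $u+\br$ decreases along it, and it extends to all smaller $u>0$.

The second form in \eqref{red} shows that the right side increases with $\br$ and decreases with $q$. Therefore, as $u$ decreases, two solutions never move apart, and a larger $q$ gives a larger $\br$. Finally, the logarithmic slope $n=u\br\,'/\br$ obeys
\begin{equation}\label{slope}
n(3\bH+\Upsilon)=4\bH-\frac q\br,\qquad\text{so that}\qquad n<\frac43 .
\end{equation}

\subsection{The Error of the Reduction}

We compare the exact and reduced solutions at equal $u$, through $\sigma(t)=\ln[\rho(t)/\br(u(t))]$. Equations \eqref{rates} give $\dot\sigma=-4H+k[q/\rho+n(3H+\Upsilon)]$. With \eqref{slope} this becomes
\begin{equation}\label{sigma}
\dot\sigma=4H(k-1)-k\left[q\left(\frac1\br-\frac1\rho\right)+(4-3n)(H-\bH)\right].
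\end{equation}
Both terms in the square bracket have the sign of $\sigma$, and $k\ge0$. They can only reduce the error, which is the reason why the bound does not deteriorate with time.

Fix a time $s$ with $H(s)\le\mu/100$, and suppose that $\sigma(t)>0$ at some $t>s$. Let $t_1$ be the last zero of $\sigma$ in $[s,t]$, or $t_1=s$ if there is none. On $[t_1,t]$ we have $\dot\sigma\le4H(k-1)$, and \eqref{osc} gives $\sigma(t)\le|\sigma(s)|+24H(s)/\mu$. The case $\sigma(t)<0$ is symmetric. We have proved the following.

\begin{theorem}\label{th:track}
Consider any admissible law, any solution of the exact system, and a time $s>0$ with $H(s)\le\mu/100$. For every positive solution $\br$ of \eqref{red} on $0<u\le u(s)$,
\begin{equation}\label{track}
\left|\ln\frac{\rho(t)}{\br(u(t))}\right|\le\left|\ln\frac{\rho(s)}{\br(u(s))}\right|+\frac{24H(s)}\mu\qquad\text{for all }t\ge s .
\end{equation}
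\end{theorem}

\section{Analytic Results for the Capped Law}\label{sec:results}

\subsection{The Reheating Curve}

We now specialize to \eqref{cap}. When $u$ and $\br$ are measured in units of $w$, the reduced equation contains the single parameter
\begin{equation}\label{kappa}
\kappa=\Gamma\sqrt{\frac3w}=4.2951\times10^5\,\frac\Gamma\mu .
\end{equation}
Along a reduced solution we define
\[
X=\frac\br u,\qquad f=\frac\br{u+\br},\qquad z=\frac q{\bH\br},\qquad dN=-\frac{du}{3u+q/\bH}.
\]
Thus $f$ is the radiation fraction and $N$ counts e-folds. Equation \eqref{red} gives
\begin{equation}\label{flow}
\frac{d\ln\br}{dN}=z-4,\qquad\frac{d\ln\bH}{dN}=-\frac{3+f}2,\qquad\frac{df}{dN}=f(z-1+f),
\end{equation}
and hence
\begin{equation}\label{zflow}
\frac{d\ln z}{dN}=\begin{cases}\frac12(11+f)-z,&u>w,\\[3pt]\frac12(5+f)-z(1+X),&u<w.\end{cases}
\end{equation}

Consider first $u\ge w$. On a line $z=\frac{11}2+cf$ these equations yield
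\[
\frac d{dN}(z-cf)=\frac f2\left[\frac{11}2-20c-c(1+4c)f\right].
\]
For $0<f<1$ the right side is positive at $c=\frac14$ and negative at $c=\frac{11}{40}$. A solution that starts between these two lines therefore stays between them:
\begin{equation}\label{strip}
\frac{11}2+\frac f4\ \le\ \frac{\qm}{\bH\br}\ \le\ \frac{11}2+\frac{11f}{40}\qquad(u\ge w).
\end{equation}
The two sides differ by less than $0.5\%$. The limit $f\to0$ is the known result for subdominant radiation (Eq.~(2.16) of Ref.~\cite{Co}, for a rate growing as $a^3$). Equation \eqref{strip} includes the backreaction at every $f$.

For each $U>w$, take a solution that starts in the strip \eqref{strip} at $u=U$. At that point it differs from any solution started in the strip at a larger $u$ by at most $\frac2{11}\qm\sqrt{3/U}$, and the difference does not grow as $u$ decreases. These solutions therefore converge as $U\to\infty$. The limit solves \eqref{red}, satisfies \eqref{strip} and vanishes at $u=\infty$. Because solutions never move apart, it is the only solution vanishing there. We call it the {\em reheating curve}, and from now on $\br$ denotes this curve.

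For $u<w$, Eq.~\eqref{zflow} and $f\le X$ give
\begin{equation}\label{zdown}
\frac{d\ln z}{dN}\le-(1+X)\left(z-\frac52\right).
\end{equation}
The point $u=0$ is not reached at finite $N$, since $d\ln u/dN=-3-\Gamma/\bH$ is bounded on bounded intervals of $N$. Thus $z$ decreases from its value at $u=w$ and crosses $4$ exactly once. By \eqref{flow}, $\br$ rises to a single maximum $\br_r$, at a point $\bar u_r<w$, and then falls. We also have $d(\bH\br)/dN=q-\frac12(11+f)\bH\br$. Combining these facts with \eqref{strip}, we obtain for all $u>0$
\begin{equation}\label{global}
0<z\le5.775,\qquad\bH\br\le\tfrac2{11}\qm .
\end{equation}

\subsection{From Inflation to the Radiation Era}\label{sec:abs}

We next show that cold data follow the reheating curve from $t=0$, where $H/\mu$ is not small. Put $D=\rho-\br(u)$ and $F=H\br$. Equations \eqref{rates} and \eqref{slope} give
\begin{equation}\label{D}
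\dot D+4HD=4F(k-1)-k\br\,(4-3n)(H-\bH).
\end{equation}
The last term again opposes the sign of $D$.

We need bounds on $F$ and on its derivative. If $\rho\le\br$, then $F\le\bH\br$. If $\rho>\br$, then $H^2\br\le\bH^2\rho$, so that $F^3\le(H\rho)(\bH\br)^2\le\frac2{121}\qm^3$ by \eqref{apriori} and \eqref{global}. In both cases
\[
\max(F,\bH\br)\le F_0\equiv0.255\,\qm .
\]
Along the exact solution we then have
\[
\frac{d\br}{dt}=k(z-4)\,\bH\br\,\frac{3H+\Upsilon}{3\bH+\Upsilon},\qquad\text{so that}\qquad-8F_0\le\frac{d\br}{dt}\le3.55F_0 .
\]
Also $H\le4H+\dot H/H\le4H$ by \eqref{Hdot}. It follows that
\begin{equation}\label{Fdot}
\left|\frac d{dt}(a^4F)\right|=a^4\left|\Big(4H+\frac{\dot H}H\Big)F+H\frac{d\br}{dt}\right|\le8F_0Ha^4 .
\end{equation}
Integrating by parts and using $4Ha^4=d(a^4)/dt$, we obtain on any interval $[t_1,t]$
\begin{equation}\label{parts}
\left|\int_{t_1}^t4a^4F\dot S\,dt\right|\le12F_0\,a^4(t)\,\sup|S| .
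\end{equation}
By \eqref{key}, the integral of $4a^4F|\mathcal E|$ is at most $4(2-\ln2)F_0a^4(t)/\mu$. Adding the two contributions,
\[
\left|\int_{t_1}^t4a^4F(k-1)\,dt\right|\le8(1+\ln2)\frac{F_0}\mu a^4(t)<3.5\,\frac\qm\mu\,a^4(t).
\]

We now multiply \eqref{D} by $a^4$ and integrate from the last zero of $D$, or from $t=0$ if there is none. This gives $|D(t)|\le|D(0)|+3.5\,\qm/\mu$. For cold data, \eqref{global} gives $|D(0)|<0.5\,\qm/\mu$.

Let $H_*=\bH(w)$, and assume $H_*\le10^{-3}\mu$. Let $t_*$ be the time at which $u=w$. By \eqref{global}, $|D|/\br\le23.1H_*/\mu$ at that time. Hence $|\sigma(t_*)|\le24H_*/\mu$ and $H(t_*)\le1.02H_*$. Applying Theorem~\ref{th:track} with $s=t_*$, we arrive at the following statement.

\begin{theorem}\label{th:curve}
For the capped law with $0<\Gamma\le\mu$ and $H_*\le10^{-3}\mu$, every solution with cold data obeys
\begin{equation}\label{curve}
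|\rho-\br(u)|\le\frac{4\qm}\mu\quad(t\ge0),\qquad\quad
\left|\ln\frac\rho{\br(u)}\right|\le\frac{50H_*}\mu\quad(t\ge t_*).
\end{equation}
\end{theorem}

At the physical scalaron mass, Eq.~\eqref{x} below gives $H_*<10^{-4}\mu$ for all $\Gamma\le\mu$. The logarithmic error in \eqref{curve} is then less than $0.005$ at the peak and at all later times.

\subsection{The Radiation Peak}

Let $x=\br(w)/w$, so that $H_*^2=w(1+x)/3$. At $u=w$, Eq.~\eqref{strip} becomes the algebraic relation
\begin{equation}\label{x}
x\sqrt{1+x}\left(\frac{11}2+\frac{cx}{1+x}\right)=\kappa\qquad\text{for some }c\in\left[\frac14,\frac{11}{40}\right].
\end{equation}
Between $u=w$ and the peak we have $z\ge4$, so $X$ increases by \eqref{flow}. Equations \eqref{flow} and \eqref{zdown} then give
\begin{equation}\label{gain}
0\le\ln\frac{\br_r}{xw}=\int(z-4)\,dN\le\frac1{1+x}\int_4^{5.775}\frac{(z-4)\,dz}{z(z-\frac52)}<\frac{0.12}{1+x},
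\end{equation}
where the last integrand has the primitive $\frac85\ln z-\frac35\ln(z-\frac52)$. At the peak $z=4$, which means that $X_r\equiv\br_r/\bar u_r=\Gamma/4\bH$. Since $\br=3\bH^2X/(1+X)$, this is equivalent to
\begin{equation}\label{Xr}
X_r(1+X_r)=\frac{3\Gamma^2}{16\br_r}=\frac{\kappa^2}{16}\,\frac w{\br_r}.
\end{equation}

To treat large $\kappa$, continue the curve below $u=w$ with the constant rate $q=\qm$. The continued curve lies on or above $\br$ and obeys \eqref{strip} for all $u>0$. It increases as $u\to0$ to a limit $C\qm^{2/3}$, where $C$ is a pure number by scaling. Its cube equals $3f\qm^2/z^2$ and $f\to1$, so $3/5.775^2\le C^3\le3/5.75^2$. Letting $w\to0$ at fixed $\qm$ shows that $\br_r$ approaches this limit as $\kappa\to\infty$.

For $\kappa\to0$, Eqs.~\eqref{x} and \eqref{Xr} give $x/\kappa\to\frac2{11}$ and $X_r\to0$. Then $X$ and $f$ are uniformly small up to the peak, and the integral in \eqref{gain} becomes exact with upper limit $\frac{11}2$. Its exponential is $(11/8)^{8/5}\,2^{-3/5}$.

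Finally, let $\rho_r$ be the maximum of the exact density $\rho(t)$. By \eqref{exit}, $u(t)$ passes through $\bar u_r$, so \eqref{curve} compares $\rho_r$ with $\br_r$. We collect these results.

\begin{theorem}\label{th:peak}
Under the assumptions of Theorem~\ref{th:curve}, and with $x$ as in \eqref{x},
\begin{equation}\label{peak}
|\rho_r-\br_r|\le\frac{4\qm}\mu,\qquad x\le\frac{\br_r}w\le x\exp\left(\frac{0.12}{1+x}\right).
\end{equation}
There is a constant $C$, with $0.448<C<0.450$, such that $\br_r\le C\qm^{2/3}$ for every $\kappa$, and
\begin{equation}\label{limits}
\lim_{\kappa\to\infty}\frac{\br_r}{\qm^{2/3}}=C,\qquad
\lim_{\kappa\to0}\frac{\br_r}{\kappa w}=\frac14\left(\frac{11}{16}\right)^{3/5}.
\end{equation}
\end{theorem}

The peak temperature $T_r$ thus scales as $\Gamma^{1/6}$ for fast decay and as $\Gamma^{1/4}$ for slow decay. At the physical mass, \eqref{peak} fixes it to within $\pm2\%$ for every $\Gamma\le\mu$.

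\subsection{The Highest Temperature Allowed by the Cap}

The argument behind \eqref{cap} supplies an upper limit on the transfer, and the actual rate might be lower. We therefore replace $\Upsilon(u)$ in \eqref{exact} by any continuous function $\Upsilon_1(t)$ with $0\le\Upsilon_1\le\Upsilon(u)$. It may vary arbitrarily fast. We keep the same curve $\br$ and take $\rho(0)=0$.

The right side of \eqref{D} acquires the term $-(\Upsilon-\Upsilon_1)ku(1+\br\,')$, which is nonpositive by \eqref{red}. The bounds \eqref{apriori}, \eqref{Fdot} and \eqref{parts} remain valid, since both the source of $\rho$ and $|\dot u|$ are reduced. We now choose $S=\sin2\theta/2\mu$. Equation \eqref{theta}, with $\Upsilon_1$ in place of $\Upsilon$, gives
\[
k-1=\dot S+\mathcal E,\qquad|S|\le\frac1{2\mu},\qquad|\mathcal E|\le\frac{11H+\Gamma}{4\mu}.
\]
As $D(0)<0$, any time with $D>0$ is preceded by a zero of $D$. We integrate from the last such zero, using $F\le H\br_r$ in the term proportional to $\Gamma$. The result is $D\le(6+\frac{11}4)F_0/\mu+\Gamma\br_r/4\mu$, which proves the following bound.

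\begin{theorem}\label{th:ceiling}
For every friction history with $0\le\Upsilon_1(t)\le\Gamma\min(1,w/u)$ and every radiation-free initial state,
\begin{equation}
\rho(t)\le\left(1+\frac\Gamma{4\mu}\right)\br_r+2.3\,\frac\qm\mu\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

By Theorem~\ref{th:peak}, the capped law itself attains this ceiling up to relative corrections of order $(\Gamma+H_*)/\mu$.

\section{Graceful Exit and the Kofman--Yi Condition}\label{sec:KY}

\subsection{The Condition at Late Times}

We return for the moment to a general admissible law. Put $\nu=\Upsilon/h=\sqrt3\,q/u^{3/2}$, and suppose that $\nu\to\nu_0\in[0,\infty]$ as $u\to0$. Along any positive solution of \eqref{red}, the quantity $G=\bH/h=\sqrt{1+X}$ satisfies
\begin{equation}\label{G}
-\frac{d\ln G}{d\ln u}=\frac12-\frac{3+f}{2(3+\nu/G)}=\frac{\nu-(G-G^{-1})}{2(3G+\nu)} .
\end{equation}
Define $G_0\in[1,\infty]$ by $G_0-G_0^{-1}=\nu_0$. For any fixed $G_1<G_0$ and all small $u$, the right side of \eqref{G} exceeds a positive constant on $1\le G\le G_1$. For any fixed $G_2>G_0$ and all small $u$, it lies below a negative constant on $G\ge G_2$. Hence $G\to G_0$ as $u\to0$.

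Now take any exact solution and match a reduced solution to it at a late time $s$. By Theorem~\ref{th:track}, the upper and lower limits of $\rho/u$ agree with $G_0^2-1$ to within a factor $e^{24H(s)/\mu}$. By \eqref{exit}, this factor tends to $1$ as $s\to\infty$. We obtain the following criterion.

\begin{theorem}\label{th:KY}
Let the law be admissible, and suppose that $\nu_0=\lim_{u\to0}\sqrt3\,q(u)/u^{3/2}$ exists in $[0,\infty]$. For all initial data with $u>0$ and $\rho\ge0$, the exact solution obeys
\begin{equation}
\lim_{t\to\infty}\frac\rho u=\frac{\nu_0}2\left(\nu_0+\sqrt{\nu_0^2+4}\right).
\end{equation}
In particular, $\rho/u\to\infty$ if and only if $q(u)/u^{3/2}\to\infty$.
\end{theorem}

This makes precise the rule of Ref.~\cite{KLS} that the decay rate must outlast the Hubble rate. It is the counterpart, for density-dependent friction, of the bifurcation in Ref.~\cite{ABM}. The capped law has $\nu_0=\infty$. By \eqref{fried}, every solution then has $-\dot H/H^2\to2$, so acceleration ends permanently and $Ht\to\frac12$. This is the graceful exit to radiation domination, for all initial data and all $0<\Gamma\le\mu$.

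\subsection{The Condition at the Peak}

We now ask whether radiation already dominates at its peak, for the capped law and cold data. By scaling, $X_r$ depends only on $\kappa$. To find the direction of this dependence, fix $\Gamma$ and increase $w$. By \eqref{strip} the reheating curve is strictly raised at large $u$. Since $q$ has not decreased anywhere, the curve is strictly raised for all $u$. Thus $\br_r$ increases, and $X_r$ decreases by \eqref{Xr}. Hence $X_r$ is strictly increasing in $\kappa$.

By \eqref{Xr}, $X_r<1$ exactly when $\br_r/w>\kappa^2/32$. At $\kappa=4.47$, Eq.~\eqref{x} gives $x>0.625>\kappa^2/32$. At $\kappa=4.8$ it gives $x<0.665$, and then \eqref{gain} gives $\br_r/w<0.715<\kappa^2/32$. The threshold lies between these two values.

The exact density has small ripples, so we must also locate its true maximum. Let $u_r$ be the scalaron density at any time at which $\rho=\rho_r$. Equations \eqref{curve} and \eqref{peak} imply
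\begin{equation}\label{near}
\br(u_r)\ge\br_r-8\qm/\mu .
\end{equation}

{\em Slow decay.} Put $v=u/\bar u_r$. By \eqref{global}, $\Gamma\bar u_r=4\bH(\bar u_r)\br_r\le\frac8{11}\qm$, so the range $|v-1|\le\frac14$ lies below $u=w$. For $\bar u_r\le u\le w$ we have $\br\le\br_r$ and $\bH\le\sqrt v\,\bH(\bar u_r)$, so that $z\ge4\sqrt v$. At $u=w$ this gives $w\le2.09\,\bar u_r$. For $u<w$ and $z\ge\frac72$, Eq.~\eqref{zflow} gives
\[
\frac{d\ln z}{d\ln u}=\frac{z(1+X)-\frac12(5+f)}{3+zX}\ge\frac13 .
\]
Hence either $|4/z-1|\ge|v^{-1/3}-1|$, or else $z<\frac72$ and $4/z-1>\frac17$. In both cases $|4/z-1|\ge\frac14|v-1|$ for $|v-1|\le\frac14$. Since $\br\,'=(4/z-1)/(1+3\bH/\Gamma)$ and $\bH\le H_*$, integration yields
\[
\br_r-\br(u)\ge\frac{\Gamma\bar u_r(v-1)^2}{8(\Gamma+3H_*)}\qquad\left(|v-1|\le\tfrac14\right).
\]
Let $\eta=12\sqrt{(\Gamma+3H_*)/\mu}$, and suppose that $\eta\le\frac14$. At $|v-1|=\eta$ the right side equals $18\Gamma\bar u_r/\mu$, which exceeds $8\qm/\mu$. As $\br$ is monotone on each side of its maximum, \eqref{near} forces $|u_r/\bar u_r-1|<\eta$.

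{\em Fast decay.} Suppose that $x\ge1+54\Gamma/\mu$, and put $u_1=w(1+46\Gamma/\mu)$. If $u_r\ge u_1$, then \eqref{near} gives $\br\ge w(x-8\Gamma/\mu)\ge u_1$ on $[w,u_1]$, so that $X\ge1$ there. On this interval $-\br\,'=(z-4)/(z+3/X)\ge\frac3{17}$. The curve then drops by more than $8\qm/\mu$ across it, contrary to \eqref{near}. Hence $u_r<u_1$.

\begin{theorem}\label{th:threshold}
The ratio $X_r$ at the peak of the reheating curve is a strictly increasing function of $\kappa$, with
\begin{equation}
X_r<1\quad\text{for }\kappa\le4.47,\qquad X_r>1\quad\text{for }\kappa\ge4.8 .
\end{equation}
Under the assumptions of Theorem~\ref{th:curve}, the scalaron density at the exact peak satisfies
\begin{align}
|u_r/\bar u_r-1|&<\eta&&\text{if}\quad\eta\equiv12\sqrt{(\Gamma+3H_*)/\mu}\le\tfrac14,\label{slow}\\
u_r&<w(1+46\Gamma/\mu)&&\text{if}\quad x\ge1+54\Gamma/\mu.\label{fast}
\end{align}
\end{theorem}

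The threshold of the reheating curve therefore lies in the range
\begin{equation}\label{Gc}
0.80\,\frac{\mu^2}{M_P}<\Gamma_c<0.86\,\frac{\mu^2}{M_P},\qquad\text{that is,}\qquad
1.04\times10^{-5}<\frac{\Gamma_c}\mu<1.12\times10^{-5}.
\end{equation}
Near and below it, the exact ratio $\rho_r/u_r$ agrees with $X_r$ to within $6\%$. From \eqref{Xr} and \eqref{limits}, $X_r\simeq0.313\,\kappa$ for $\kappa\ll1$ and $X_r\simeq0.45\,\kappa^{2/3}$ for $\kappa\gg1$. The strong inequality \eqref{KY} can thus hold at the peak only for $\Gamma\gg\Gamma_c$. Table~\ref{tab} lists the resulting bounds.

\begin{table}[t]
\caption{\small Bounds at the radiation peak, valid for all cold data. They are evaluations of Eqs.~\eqref{x}, \eqref{Xr}, \eqref{peak}, \eqref{slow} and \eqref{fast}, rounded outwards. The last column is computed from Table~2 of Ref.~\cite{SN}. The last row is the gravitational decay rate \eqref{grav}.}
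\label{tab}
\begin{center}\footnotesize
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$\Gamma/\mu$&$\br_r/w$&$T_r/10^{13}$ GeV&$X_r$&exact $\rho_r/u_r$&$\rho_r/u_r$ in \cite{SN}\\
\hline
$1$&1768--1774&4.62--4.64&2548--2554&$>37$&$2.3\times10^3$\\
$10^{-1}$&380--382&3.15--3.16&548--551&$>67$&$5.0\times10^3$\\
$10^{-2}$&81.7--82.3&2.14--2.16&117--119&$>55$&$1.1\times10^4$\\
$10^{-3}$&17.3--17.6&1.45--1.47&25.0--25.4&$>16$&$2.3\times10^4$\\
$10^{-4}$&3.53--3.64&0.97--0.99&5.1--5.3&4.5--6.1&$4.8\times10^4$\\
$10^{-5}$&0.60--0.66&0.62--0.65&0.91--0.97&0.87--1.03&$1.0\times10^5$\\
\hline
$1.12\times10^{-12}$&(8.7--9.9)$\times10^{-8}$&0.012--0.013&(1.4--1.7)$\times10^{-7}$&(1.4--1.8)$\times10^{-7}$&\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Comparison with the Numerical Results}

The temperatures in Table~\ref{tab} are within a few percent of those in Ref.~\cite{SN}. The ratios $\rho_r/u_r$ differ by up to five orders of magnitude. We now show that this difference is not caused by our use of a friction term.

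Take the original equations \eqref{SN} with the initial state of Ref.~\cite{SN} and $\Gamma=10^{-5}\mu$, so that $\kappa=4.2951$. Let $k(t)\in[0,2]$ be an {\em arbitrary} measurable function. This covers every prescription for continuing \eqref{SN} through the turning points. While $u\ge w$, Eq.~\eqref{Hdot} gives
\[
\frac{d(H\rho)}{d\ln a}\ge\qm-7H\rho,\qquad-\frac{d\ln u}{d\ln a}\le6+\kappa .
\]
Since $\ln(u(0)/w)>24$, more than two e-folds pass before $u=w$. At that time $H\rho\ge\frac17(1-e^{-14})\qm$, that is, $(\rho/w)\sqrt{1+\rho/w}>0.613$. Hence $\rho_r>w/2$. At the maximum of $\rho$ we have $4H\rho_r=q\le\Gamma u_r$. As in \eqref{Xr}, this gives
\begin{equation}
\frac{\rho_r}{u_r}\left(1+\frac{\rho_r}{u_r}\right)\le\frac{3\Gamma^2}{16\rho_r}<\frac{\kappa^2}8<2.31,
\qquad\text{so that}\qquad\frac{\rho_r}{u_r}<1.1 .
\end{equation}
The reported ratio $10^5$ is therefore incompatible with Eqs.~\eqref{SN} themselves.

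Two patterns in the published table suggest where the difference arises, although we cannot confirm this without the code. First, in the dimensionless variables of Ref.~\cite{SN}, every listed $\tilde u_r$ is within $5\%$ of $4\tilde H_r\tilde\rho_r$. The condition $\dot\rho=0$ requires this quantity to be divided by the dimensionless decay rate.

Second, every listed peak has $\rho_r/\qm^{2/3}$ between $0.413$ and $0.414$, which is the value for a constant source and a stiff equation of state $k=2$. In that case $d\ln z/dN=7-f-z$ and $df/dN=f(z+2-2f)$. On a line $z=7-cf$ one finds $d(z+cf)/dN=f[16c-7-c(1+2c)f]$. The invariant strip is then $\frac7{16}\le c\le\frac12$, and the constant replacing $C$ lies between $0.411$ and $0.415$.

\subsection{The Gravitational Decay Rate}

In the minimal model $\Gamma$ is not a free parameter. The decay rate into one light, minimally coupled real scalar is $\mu^3/192\pi M_P^2$ \cite{GorbunovPanin}. The four components of the Higgs doublet give
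\begin{equation}\label{grav}
\Gamma=\frac{\mu^3}{48\pi M_P^2}=1.12\times10^{-12}\mu,\qquad\kappa=4.8\times10^{-7}.
\end{equation}
By Table~\ref{tab}, the Universe is then still dominated by the scalaron when $\rho$ peaks. We locate the later time at which $\rho=u$. It comes after $t_*$, since \eqref{apriori} gives $\rho/u\le\kappa/2$ for $u\ge w$.

On the reheating curve with $u\le w$, put $Y=\Gamma/\bH=zX$ and $L=\ln(1+X)=-\ln(1-f)$. Equations \eqref{flow} give $dY/dN=\frac12(3+f)Y$ and $dL/dN=Y-f$. For any constant $c$, therefore,
\begin{equation}\label{YL}
\frac d{dN}(Y-cL)=cf-\tfrac12(2c-3-f)Y .
\end{equation}
At $u=w$ we have $\frac{11}2L\le Y\le\kappa$.

For $c=\frac52$, the right side of \eqref{YL} is negative on $Y=cL+\kappa$, because $L\ge2f/(2-f)$. For $c=2.47$, it is positive on $Y=cL$ provided that $f+2f/L>1.94$. The identity $f/L=\int_0^1(1-f)^\xi d\xi$ shows that $f+2f/L$ is concave with zero slope at $f=0$, and hence decreasing. It still exceeds $1.94$ at $f=0.505$. Thus
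\begin{equation}
2.47\ln(1+X)\le\frac\Gamma\bH\le\frac52\ln(1+X)+\kappa
\end{equation}
until $f$ reaches $0.505$. From then on $Y>1$, so $f$ keeps increasing.

When $\rho=u$ in the exact solution, Theorem~\ref{th:curve} gives $|\ln X|<1.2\times10^{-4}$. At any such time,
\begin{equation}
1.71<\frac\Gamma H<1.74,\qquad3.15\times10^9\ \text{GeV}<T<3.19\times10^9\ \text{GeV}.
\end{equation}
This agrees with the standard estimates made without a cap \cite{GorbunovPanin,Ellis}. The cap controls the maximum temperature, about $1.2\times10^{11}$ GeV, while the radiation era begins at a temperature about forty times lower.

\section{Discussion and Conclusion}\label{sec:disc}

We have followed the scalaron and the radiation analytically from inflation to the radiation era, keeping the full Starobinsky potential, the oscillations and the backreaction. Two features of the equations made this possible. The friction can be absorbed exactly into the total derivative in \eqref{key}. Moreover, when solutions are compared at equal scalaron density, every term of the error equation \eqref{sigma} except the oscillating one is restoring. Together they give an explicit bound that holds for all later times and for every decay rate up to $\mu$.

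The results concern the homogeneous model \eqref{exact}. We have not derived the friction or the cap from quantum field theory, and we have left out inhomogeneities and parametric resonance. The quoted temperatures assume prompt thermalization, although the bounds on densities do not. Theorems~\ref{th:track} and \ref{th:KY} do not rely on the cap. For $\Gamma\ge10^{-3}\mu$, our lower bounds on $\rho/u$ at the exact maximum establish radiation domination, but they are not expected to be sharp.

Within this model, the graceful exit reported by Saha and Nandy holds for all initial data and all $0<\Gamma\le\mu$, and the Kofman--Yi criterion is always met at late times. The radiation peak marks the completion of reheating only when $\Gamma$ is well above the threshold \eqref{Gc}. The gravitational decay rate of the scalaron lies seven orders of magnitude below that threshold.

\end{document}
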